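# Sharp Guarantees for Static Congestion Tolls under General Demand

Claude

*Autonomous unpublished manuscript*

## Abstract

Road authorities often charge one flat toll throughout the rush, although a time-varying toll would raise more. Jalota, Di and Elmachtoub (2026) proved that, in Vickrey's bottleneck with a transit alternative, the best static toll earns at least half of the optimal dynamic revenue. They assume uniform desired crossing times and piecewise linear schedule delay costs. We remove both assumptions and find the exact guarantee. Let $\rho$ be the ratio of capacity to the peak demand rate. For every distribution of desired times and every convex schedule delay cost, an explicit static toll earns at least a fraction $(1+\rho)/2$ of the optimal dynamic revenue, and this fraction is best possible for every $\rho$. We also obtain system cost guarantees that do not require transit to be attractive. If each user has her own convex schedule delay cost, the one-half guarantee fails, but a one-third guarantee holds.

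## 1 Introduction

Congestion builds and clears within a few hours, so the tolls recommended by theory change from minute to minute (Vickrey, 1969). The tolls that commuters actually face, on the San Francisco–Oakland Bay Bridge or in lower Manhattan, are flat throughout the morning peak. An authority that chooses a flat toll needs to know what this choice can cost.

Jalota, Di and Elmachtoub (2026), henceforth JDE, gave worst-case answers for a bottleneck that competes with transit. Their main revenue theorem shows that the best static toll always earns half of the optimal dynamic revenue, and two-thirds in some regimes. The proof compares closed-form solutions, which are available because desired crossing times are uniform and the penalties for earliness and lateness are linear. Real demand, however, has several peaks and clusters around work start times, and long delays may be disproportionately costly. JDE list non-uniform desired times as an open direction. This leads to our question: *what is the exact worst-case loss from static tolling when the shapes of demand and of scheduling costs are unrestricted?*

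### 1.1 Our Contributions

Let $\Delta$ be the cost of transit minus the free-flow cost of driving. Let $\rho<1$ be capacity divided by the peak demand rate, with $\rho=0$ if that rate is unbounded.

Our main result, Theorem 1, shows that the static toll $\frac{1+\rho}{2}\Delta$ earns at least a fraction $\frac{1+\rho}{2}$ of the optimal dynamic revenue. This holds in every equilibrium, for every distribution of desired times and every convex schedule delay cost. The bound is tight for each $\rho$, and it is an improvement even within JDE's model. At their Bay Bridge calibration, it raises the guarantee valid for all transit costs from 63.0% to 84.3%.

For system cost, Theorem 2 gives one static toll that secures at least half of the optimal revenue and at least half of the largest possible cost saving over all-transit travel. In JDE's model, Proposition 2 determines the exact worst-case system cost ratio of the revenue-optimal static toll over all transit costs.

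The revenue guarantee extends to stochastic demand and capacity and to transit crowding (Section 4.4). With arbitrary user-specific convex scheduling costs, the toll $\Delta/2$ earns a third of the optimum, and no toll depending only on $\Delta$ guarantees more (Section 4.5). Section 5 gives a bound for urban systems in all parameter regimes. The longer proofs are in Appendix A.

## 2 Related Literature

Equilibrium in Vickrey's bottleneck with distributed desired times was studied by Smith (1984) and Daganzo (1985), and with several user classes by Lindsey (2004). Gonzales and Daganzo (2012) analyzed the version with a transit alternative. We use the view of equilibrium as a transportation problem, due to Iryo and Yoshii (2007) and Akamatsu et al. (2021) and recently developed for corridors by Sakai et al. (2026). Bilenne and Meunier (2025) compute revenue-optimal prices for finitely many time slots under general demand and convex costs. These works characterize or compute solutions, whereas we bound the loss from a flat price.

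The classical guarantee for simple tolls is that of Laih (1994): with a common desired time, $m$ toll steps remove a fraction $m/(m+1)$ of the queuing delay. The closest work to ours is JDE, whose model we generalize and whose guarantees are, to our knowledge, the best known for this problem. The toll $\Delta/2$ appears in their stochastic analysis, which exploits the concavity of road demand in the toll. Bergemann et al. (2022) likewise use concavity to show that a uniform price earns half the profit of third-degree price discrimination.

In our setting road demand need not be concave (Section 4.2). We work instead from the drivers' incentive constraints, using an envelope argument of the kind familiar from Myerson (1981).

## 3 Model and Background: Bottleneck with General Demand

This section defines the model, records the properties of static equilibria that we need, and introduces the performance metrics.

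### 3.1 Setup

Desired crossing times form a compactly supported measure $\nu$ on $\mathbb R$ of mass $\Lambda$. Atoms are allowed. The bottleneck has capacity $\mu$. A user with desired time $x$ who drives and crosses at time $t$ incurs the cost
$$z_C+w(t)+c(t-x)+\tau(t),$$
where $z_C\ge0$ is the free-flow cost, $w\ge0$ is the waiting time, and $\tau\ge0$ is the toll. The schedule delay cost $c:\mathbb R\to[0,\infty)$ is convex and vanishes only at $0$. Transit costs $z_T$, and $\Delta:=z_T-z_C>0$. All functions are Borel.

Throughout, $\rho\in[0,1)$ is any number such that
$$\rho\,\nu(I)\le\mu|I|\quad\text{for every interval }I,\tag{1}$$
and $q:=1-\rho$. If $\nu$ has density at most $\lambda$, where $\lambda>\mu$, we may take $\rho=\mu/\lambda$. The value $\rho=0$ is always allowed.

JDE study the case in which $\nu$ is uniform with density $\lambda>\mu$ and $c(d)=e(-d)_++Ld_+$. We call this the *uniform model*. There we set $\rho=\mu/\lambda$ and $T_C=\frac{\Lambda eL}{\mu(e+L)}$.

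An *allocation* is a measure $\pi$ on pairs $(x,t)$ whose first marginal satisfies $\pi_1\le\nu$ and whose second marginal has a density, the *flow*, of at most $\mu$. Its total mass $|\pi|$ is the number of drivers. Given a price function $P\ge0$, the allocation is *$P$-stable* if, for $\pi$-almost every $(x,t)$,
$$P(t)+c(t-x)\le\min\{\Delta,\;P(t')+c(t'-x)\}\quad\text{for all }t'.$$
An *equilibrium* under the toll $\tau(\cdot)$ is a pair $(\pi,w)$ with three properties.

- **(E1)** The allocation $\pi$ is $(\tau+w)$-stable.
- **(E2)** For $(\nu-\pi_1)$-almost every $x$, we have $\tau(t)+w(t)+c(t-x)\ge\Delta$ for all $t$.
- **(E3)** The flow equals $\mu$ almost everywhere on $\{w>0\}$.

Statements about users are understood up to null sets.

It is customary to assume that a unit of earliness costs less than a unit of waiting, so that static equilibria are realized by a first-in-first-out queue. Our proofs do not need this assumption. Our examples can be made to satisfy it by stretching the time axis and rescaling $\mu$.

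### 3.2 Equilibria under Static Tolls

Under the static toll $\tau=\Delta-h$, conditions (E1) and (E2) compare $w(t)+c(t-x)$ with $h$. They depend only on $h$, so we speak of an *$h$-equilibrium*. For such an equilibrium, write
$$U(x)=\inf_t\{w(t)+c(t-x)\},\qquad D=|\pi|,\qquad S=\int(h-U)\,d\pi_1 .$$
Thus $S$ is the drivers' total surplus over transit. By (E2), all users with $U(x)<h$ drive.

**Lemma 1 (Static Equilibria).** *Let $h>0$.*

*(a) An $h$-equilibrium exists.*

*(b) In any $h$-equilibrium we may take $w$ to be Lipschitz with $w\le h$, without changing $\pi$ or any driver's cost. Then $U$ is continuous and $U\le w$.*

*(c) With this choice, let $Q=\{w>0\}$. All users with desired times outside $Q$ drive. For each component $J$ of $Q$, the drivers who cross in $J$ are exactly the drivers with desired times in $J$. Hence $D=\nu(Q^c)+\mu|Q|$.*

The next lemma adapts a standard comparison argument for assignment markets (cf. Demange and Gale, 1985).

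**Lemma 2 (Comparison).** *Let $(\pi',w')$ be an $h'$-equilibrium for population $\nu'$ and capacity $\mu'$. Let $(\pi,w)$ satisfy (E1) and (E2) at a level $h>h'$ for a population $\nu\ge\nu'$, with flow at least $\mu'$ almost everywhere on $\{w>0\}$. Then $|\pi|\ge|\pi'|$.*

The proofs are in Appendices A.1 and A.2.

### 3.3 Performance Metrics

The *revenue* of an equilibrium is $\int\tau(t)\,d\pi$. Let $R_d^*$ be its supremum over all tolls and their equilibria, and let $R_s^*$ be the corresponding supremum over static tolls.

The *system cost* $SC$ is the total cost to users, excluding tolls. The *savings* are
$$G:=z_T\Lambda-SC=\int\big(\Delta-w(t)-c(t-x)\big)\,d\pi .$$
They measure the welfare that the road creates relative to all-transit travel. Under a static toll, $G=\tau D+S$. Our benchmark is the first best, $G^*=\sup_\pi\int(\Delta-c(t-x))\,d\pi$, taken over all allocations. We write $SC^*=z_T\Lambda-G^*$.

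## 4 Static vs. Dynamic Tolling in the Bottleneck Model

We first bound the cost of carrying more drivers than a static toll does. The revenue and system cost guarantees follow from that bound.

### 4.1 The Cost of Carrying Extra Drivers

No driver pays more than $\Delta$. A dynamic toll can attract extra drivers only by charging less than this ceiling, and the discount also reaches drivers who would have come anyway.

**Proposition 1 (Cost of Extra Drivers).** *Fix any $h>0$ and an $h$-equilibrium with $D$ drivers and surplus $S$. Let $\pi'$ be an allocation with $N$ drivers.*

*(i) If $\pi'$ is $P$-stable, then*
$$\int(\Delta-P(t))\,d\pi'\ \ge\ \frac{2h}{q}\,(N-D).$$

*(ii) Whether or not $\pi'$ is stable,*
$$S+\int c(t-x)\,d\pi'\ \ge\ \Big(1+\frac1{\sqrt q}\Big)h\,(N-D).$$

*Proof (sketch).* Consider one static queue. Extra drivers must be accommodated by pushing traffic past its two ends. Take $\mu=1$, suppose a mass $\varepsilon$ is pushed past the late end, and suppose lateness costs $L$ per unit time.

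The static wait falls from $h$ to $0$ at rate at most $L$, so at least $h/L$ static drivers are not early. The push makes all of them late. Along a stream at capacity, (1) lets lateness build up at rate at most $q$, so a further $\varepsilon/q$ drivers are late. Incentive constraints make the discount grow at rate at least $L$ along these drivers. The total discount is therefore at least
$$\frac L2\Big(\frac hL+\frac\varepsilon q\Big)^2\ge\frac{2h\varepsilon}{q}.$$
The final bound does not involve $L$. This lets us write a general marginal cost as a mixture of step functions and argue for each step separately. ∎

The complete proof, which also handles multiple peaks, atoms and idle capacity, is in Appendix A.3.

### 4.2 Revenue Comparison

**Theorem 1 (Exact Revenue Guarantee).** *For every distribution $\nu$ satisfying (1) and every convex schedule delay cost $c$ as in Section 3.1, the static toll $\frac{1+\rho}{2}\Delta$ earns at least $\frac{1+\rho}{2}R_d^*$ in each of its equilibria. In particular,*
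$$R_s^*\ \ge\ \frac{1+\rho}{2}\,R_d^* .$$
*For every $\rho\in[0,1)$, some instance attains equality.*

*Proof.* Take any $h$-equilibrium with $h\ge q\Delta/2$. Take also an equilibrium $(\pi',w')$ under any dynamic toll $\tau'(\cdot)$, with $N$ drivers and revenue $R$.

If $N\le D$, then $R\le\Delta N\le\Delta D$. If $N>D$, Proposition 1(i) with $P=\tau'+w'$ gives
$$\Delta N-R\ \ge\ \int(\Delta-P)\,d\pi'\ \ge\ \Delta(N-D).$$
In both cases $R\le\Delta D$. Hence
$$R_d^*\le\Delta D\qquad\text{whenever }h\ge q\Delta/2.\tag{2}$$
The toll $\frac{1+\rho}2\Delta$ corresponds to $h=q\Delta/2$ and earns $\frac{1+\rho}2\Delta D$. This proves the guarantee.

For tightness when $\rho>0$, take the uniform model with $\Delta=T_C/q$. JDE (proof of Proposition 2) give $h$-equilibria with $\Lambda\min\{1,\rho+qh/T_C\}$ drivers. This expression is continuous in $h$, so by Lemma 2 no $h$-equilibrium has more drivers. Static revenue is therefore at most
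$$\Delta\Lambda\Big(1-\frac h\Delta\Big)\Big(\rho+\frac h\Delta\Big)\le\Delta\Lambda\,\frac{(1+\rho)^2}{4}.$$
The dynamic toll in JDE's Theorem 1 earns $\Delta\Lambda-\Lambda T_C/2=\Delta\Lambda(1+\rho)/2$.

For $\rho=0$, let every user have desired time $0$, with $c(d)=|d|$ and $\Lambda>2\mu\Delta$. Then $D\le2\mu h$, so $R_s^*\le\mu\Delta^2/2$. The toll $(\Delta-|t|)_+$ earns $\mu\Delta^2$. ∎

To set this toll, the authority needs only $\Delta$ and a valid $\rho$. It does not need to know the scheduling costs or the shape of demand.

For comparison, minimizing the bound in JDE's Theorem 2 over $\Delta$ gives
$$\min\Big\{\frac12+\frac{\rho}{8-4\rho},\ \frac23\Big\}.\tag{3}$$
This is strictly below $(1+\rho)/2$ for every $\rho>0$. For particular values of $\Delta$ in the uniform model, their bounds can be the larger ones, for example $2/(3-\rho)$ when $\Delta$ is small.

Theorem 1 cannot be proved by showing that a rectangle captures half of the area under the road demand curve. Take $\mu=1$ and $c(d)=|d|$, and let $\nu$ have unit density on $[-1,1]$ plus a large atom at $0$. Then $D=2\max\{1,h\}$, which is convex in $h$. With $\Delta=4$, the area is $17$ and the best rectangle has area $8$.

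Convexity of $c$ cannot be dropped. Let all desired times be $0$ and take $c(d)=\Delta|d|/(1+|d|)$. Every static toll earns at most $2\mu\Delta$. The toll $\Delta/(1+|t|)$ earns $2\mu\Delta\ln(1+\frac{\Lambda}{2\mu})$, which is unbounded in $\Lambda$.

### 4.3 System Cost Bounds

JDE bound the system cost ratio by two when $\Delta\le T_C$, and show that no absolute constant works for all $\Delta$. For savings, a constant-factor guarantee needs no such restriction.

**Theorem 2 (Simultaneous Revenue and System Cost Guarantee).** *In every equilibrium, the static toll $\tau=\Delta/(1+\sqrt q)$ earns revenue at least $R_d^*/(1+\sqrt q)$ and satisfies*
$$z_T\Lambda-SC\ \ge\ \frac{z_T\Lambda-SC^*}{1+\sqrt q}.$$
*Both fractions are at least one-half. When $\rho=0$, neither can be improved by any choice of static toll.*

*Proof.* Here $h=\Delta\sqrt q/(1+\sqrt q)\ge q\Delta/2$, so (2) gives the revenue bound.

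Since $(1+1/\sqrt q)h=\Delta$, Proposition 1(ii) gives $\Delta N-\int c\,d\pi'\le\Delta D+S$ for every allocation $\pi'$. Thus $G^*\le\Delta D+S$, and
$$G=\tau D+S\ge\frac{\tau}{\Delta}\,G^*.$$

In the $\rho=0$ example of Theorem 1, some users take transit under every static toll. Hence $S=0$ and $G\le\mu\Delta^2/2$, whereas $G^*\ge\mu\Delta^2$. ∎

In the uniform model we can also determine the worst multiplicative loss of the revenue-optimal static toll $\tau_s^*$.

**Proposition 2 (Exact System Cost Ratio).** *In the uniform model, for every $\Delta>0$,*
$$SC(\tau_s^*)\le\frac{2(1+q^2)}{q(1+q)}\,SC^*.$$
*For each $q\in(0,1)$, equality holds when $z_C=0$ and $\Delta=\big(\frac\rho q+\frac{4q}{1+q}\big)T_C$.*

The proof, in Appendix A.4, optimizes JDE's closed-form expressions. The factor is at most $2/q$, so the ratio can diverge only as capacity approaches the demand rate.

### 4.4 Extensions to Stochastic Demand and Transit Crowding

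The following corollary replaces the factor one-half in JDE's Theorems 4 and 8 by $(1+\rho)/2$, and allows general $\nu$ and $c$.

**Corollary 1.**

*(a) Suppose $(\nu,\mu,c)$ is random, is observed by users, and satisfies (1) almost surely. The fixed toll $\frac{1+\rho}2\Delta$ earns at least a fraction $\frac{1+\rho}2$ of the revenue of any dynamic toll that adapts to the realization. This holds almost surely, and hence in expectation.*

*(b) Suppose the transit cost $z_T(n)$ is non-decreasing in transit ridership $n$. For every dynamic equilibrium with revenue $R>0$, some static toll earns at least $\frac{1+\rho}2R$ in each of its equilibria.*

*Proof.* Part (a) is Theorem 1 applied to each realization.

For (b), let the dynamic equilibrium have $N$ drivers. Put $\Delta=z_T(\Lambda-N)-z_C$, and charge $\frac{1+\rho}2\Delta$. If a resulting equilibrium has $D\ge N$, then $\Delta D\ge R$. If it has $D<N$, transit is at least as costly as before, so it is an $h$-equilibrium with $h\ge q\Delta/2$. Proposition 1(i) again gives $\Delta D\ge R$. ∎

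### 4.5 Extension to Heterogeneous Scheduling Preferences

Now let $x$ denote a user *type* in a compact metric space, and replace $c(t-x)$ by a jointly continuous cost $c_x(t)\ge0$. Each $c_x$ is convex and vanishes somewhere, and all of them exceed $\Delta$ outside a common bounded interval. Users may therefore differ in desired times, tolerance windows, and the size and shape of their penalties. They still share $\Delta$ and the cost of waiting.

**Theorem 3 (Heterogeneous Users).** *The static toll $\Delta/2$ earns at least $R_d^*/3$ in every equilibrium. No static toll that depends only on $\Delta$ guarantees a larger fraction. Moreover, there are instances with $R_s^*<0.45\,R_d^*$.*

*Proof (sketch).* Compare a dynamic equilibrium with the static one. By convexity, a crossing at distance $r$ from a static queue $J$ can add at most $\frac\Delta2(1-r/|J|)_+$ to revenue, once we account for the discount it forces inside the queue. Integrating gives $R_d^*\le\Delta D+\frac\Delta2\mu|Q|\le\frac32\Delta D$. A family of instances with three types gives both negative results. ∎

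The complete proof is in Appendix A.5.

## 5 Static Tolling in Urban Systems

In the quasi-static Macroscopic Fundamental Diagram (MFD) model used by JDE, throughput falls as delay grows. Let $\mu$ denote the maximum throughput, and return to the common cost $c$. We replace (E3) by the requirement that the flow equal $M(w(t))$ almost everywhere on $\{w>0\}$, where $M:(0,\infty)\to(0,\mu]$ is non-increasing. For a triangular MFD with jam accumulation $n_j$, JDE derive $M(w)=\mu/(1+w\mu/n_j)$.

**Theorem 4 (Revenue Guarantee under an MFD).** *In every equilibrium of this model, the static toll $\frac{1+\rho}2\Delta$ earns at least*
$$\frac{1+\rho}{2}\cdot\frac{M(q\Delta/2)}{\mu}\,R_d^* .$$

*Proof.* Let $h=q\Delta/2$ and $\theta=M(h)/\mu$, and let the equilibrium have $D$ drivers. Nobody crosses where $w>h$, and $M$ is positive, so $w\le h$ almost everywhere. The flow on $\{w>0\}$ is therefore at least $\theta\mu$.

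For $0<h'<h$, take an $h'$-equilibrium of the ordinary bottleneck, with $D'$ drivers. Multiplying its allocation by $\theta$ gives an $h'$-equilibrium for population $\theta\nu$ and capacity $\theta\mu$. Lemma 2 yields $D\ge\theta D'$.

Now take a dynamic MFD equilibrium with $N$ drivers and revenue $R$. It is a stable allocation with flow at most $\mu$, so Proposition 1(i) gives
$$\Delta N-R\ge\frac{2h'}q(N-D')\ge\frac{2h'}q\Big(N-\frac D\theta\Big).$$
Letting $h'\uparrow h$ gives $\theta R\le\Delta D$, which proves the claim. ∎

JDE's guarantee for urban systems is stronger where it applies, namely in the uniform model with a triangular MFD and $\Delta$ below a threshold. Theorem 4 needs none of these restrictions.

## 6 Numerical Illustration

The table evaluates the revenue guarantees that hold for all transit costs. The value $\rho=24/35$ comes from JDE's Bay Bridge calibration, in which $\mu=9{,}600$ and $\lambda=14{,}000$ per hour.

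| $\rho$ | 0.25 | 0.50 | 24/35 | 0.90 |
|---|---|---|---|---|
| JDE's bound (3), uniform model | 53.6% | 58.3% | 63.0% | 66.7% |
| Theorem 1, general $\nu$ and $c$ | 62.5% | 75.0% | 84.3% | 95.0% |

JDE observe revenue losses of up to about 15% in their Bay Bridge experiments. By Theorem 1, the loss cannot exceed $11/70\approx15.7\%$ for any transit cost, any convex schedule delay cost, and any demand profile with the same peak rate.

## 7 Conclusion and Future Work

When users share a convex schedule delay cost, the worst-case ratio of static to dynamic revenue is exactly $(1+\rho)/2$. For $\rho>0$ the uniform model already contains the worst case, so irregular demand with the same peak rate does not weaken the guarantee.

Several questions remain open. With heterogeneous preferences, we have only shown that the worst case of $R_s^*/R_d^*$ lies between $1/3$ and $25/56$. We do not claim that Theorem 2 is tight for $\rho>0$, or that Theorem 4 is tight. Our results on crowding and urban systems apply to every equilibrium, but we have not studied existence in those two variants. It would also be useful to treat step tolls and heterogeneous values of time.

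## Appendix A Proofs

We use two standard facts from optimal transport (Santambrogio, 2015, Chapter 1 and Theorem 2.9).

*Duality.* Take two finite measures of equal mass on compact metric spaces, and a continuous cost. Then there are a coupling and continuous functions $\varphi,\psi$ such that $\varphi(x)-\psi(t)$ never exceeds the cost, with equality almost everywhere for the coupling.

*Sorting.* Take two compactly supported measures of equal mass on $\mathbb R$, and a convex $c$. Then the order-preserving coupling minimizes $\int c(t-x)$ among all couplings.

### A.1 Proof of Lemma 1

**(a)** Let $K$ be a compact interval outside which every user's schedule delay cost exceeds $h$. We set up a transport problem as follows.

- The sources are $\nu$ and a dummy source $o$ of mass $\mu|K|+1$.
- The targets are $\mu\,dt$ on $K$ and a transit point $\infty$ of mass $\Lambda+1$.
- The cost is $c(t-x)$ for $(x,t)$, it is $h$ for $(x,\infty)$, and it is $0$ for every pair involving $o$.

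Apply duality. The pair $(o,\infty)$ carries mass at least $1$, so we may normalize $\varphi(o)=\psi(\infty)=0$. Then $\psi\ge0$ on $K$, with equality almost everywhere that the dummy uses capacity. Also $\varphi(x)\le\min\{h,\psi(t)+c(t-x)\}$ for all $t\in K$, and $\varphi(x)$ equals the cost of the option to which $x$ is assigned.

Let $\pi$ be the part of the coupling that sends real users to $K$. Let $w=\psi$ on $K$ and $w=0$ elsewhere. Then (E1)–(E3) hold.

**(b)** Define
$$\bar w(t)=\sup_x\big(\min\{U(x),h\}-c(t-x)\big)_+ .$$
Then $\bar w\le\min\{w,h\}$, and $\bar w(t)+c(t-x)\ge\min\{U(x),h\}$ for all $x$ and $t$. A driver $(x,t)$ has $w(t)+c(t-x)=U(x)\le h$, so $\bar w(t)=w(t)$ at her crossing time. Hence $(\pi,\bar w)$ satisfies (E1)–(E3).

Every function in the supremum is Lipschitz, with the Lipschitz constant of $c$ on the bounded interval $\{c\le h\}$. So $\bar w$ is Lipschitz. Replace $w$ by $\bar w$ and recompute $U$. The formula $U(x)=\inf_d\{w(x+d)+c(d)\}$ shows that $U$ is Lipschitz and that $U\le w$.

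**(c)** The set $Q$ is open, and it has finite length by (E3). If $x\notin Q$, then $U(x)=0<h$, so the user drives and crosses on time.

If $x$ lies in a component $J$, then $w$ vanishes at both endpoints of $J$. Since $c$ is strictly monotone on each side of $0$, crossing beyond an endpoint is strictly worse than crossing at it. The claims now follow from (E3). ∎

### A.2 Proof of Lemma 2

Let $U'$ be defined from $w'$ as $U$ is from $w$. Put $Z=\{t:w(t)>w'(t)\}$ and $Y=\{x:U(x)>U'(x)\}$.

A $\pi'$-driver $(x,t)$ with $x\in Y$ has
$$w(t)+c(t-x)\ge U(x)>U'(x)=w'(t)+c(t-x),$$
so $t\in Z$. These drivers have mass at most $\mu'|Z|$. Since $w>0$ on $Z$, this is at most $\pi(t\in Z)$.

Every other $\pi'$-driver has $U(x)\le U'(x)\le h'<h$. All users with such an $x$ drive under $\pi$. They cross outside $Z$, because crossing in $Z$ would imply $U(x)>U'(x)$. So the remaining $\pi'$-drivers have mass at most $\pi(t\notin Z)$. Adding the two bounds proves the lemma. ∎

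### A.3 Proof of Proposition 1

Rescale mass so that $\mu=1$, and choose $w$ as in Lemma 1(b).

We may replace any allocation by the order-preserving coupling of its marginals. This does not increase the schedule delay cost. It also preserves $P$-stability. To see this, let $V(x)=\inf_t\{P(t)+c(t-x)\}$. The non-negative function $P(t)+c(t-x)-V(x)$ has integral zero before sorting, and therefore also after sorting. The condition $V\le\Delta$ depends only on the first marginal. Finally, $D$, $S$, $N$ and $\int P\,d\pi'$ depend only on marginals. In particular, we take the static equilibrium to be sorted.

**Step 1: Reduction to one queue.** For a component $J$ of $Q$, let $n_J$ be the mass of $\pi'$-drivers with desired times in $J$. By Lemma 1(c),
$$N-D\le\sum_J(n_J-|J|)_+ .$$
All integrands in (i) and (ii), including that of $S$, are non-negative. It therefore suffices to fix $J=(A,B)$ with $E:=n_J-|J|>0$, and to prove both inequalities for the users with desired times in $J$, with $E$ in place of $N-D$.

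Since $\nu(J)>|J|$, some of these users take transit in the static equilibrium. So $U=h$ somewhere in $J$. The function $U$ is continuous and vanishes at $A$ and $B$. Let $x_-\le x_+$ be the first and last points of $J$ at which $U=h$. As $U\le w\le h$, we have $w(x_\pm)=h$.

No static driver $(x,t)$ has $x_+$ strictly between $x$ and $t$. Otherwise her cost would satisfy
$$w(t)+c(t-x)>w(t)+c(t-x_+)\ge U(x_+)=h.$$
Users with desired times in $(x_+,B)$ have $U<h$, so they all drive, and they cross in $[x_+,B]$. The same reasoning applies at $x_-$. Thus
$$\nu((x_+,B))\le B-x_+,\qquad\nu((A,x_-))\le x_--A.\tag{4}$$
Put $\ell=x_+-x_-$. By (4), $E+\ell\le\nu([x_-,x_+])$. Condition (1) then gives $\rho(E+\ell)\le\ell$, that is,
$$E/q\le E+\ell.\tag{5}$$

**Step 2: Splitting the excess between the two ends.** Sort the $\pi'$-drivers with desired times in $J$, and label them in order by $k\in(A,B+E)$. Let $X(k)$ and $T(k)$ be their desired and actual crossing times. The function $X$ is non-decreasing. By the capacity constraint, so is $T(k)-k$.

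For $z\in[0,E]$, put $k_z=x_-+z/q$. This is a valid label by (5). Define
$$E_-=\sup\big(\{0\}\cup\{z\in[0,E]:T(k_z)-k_z<-z\}\big),\qquad E_+=E-E_-,\qquad k^*=k_{E_-}.$$
Monotonicity of $T(k)-k$ gives two conclusions.

- If $E_->0$, then $T(k)\le k-E_-$ for all $k<k^*$. To see this, let $z$ tend to $E_-$ within the defining set.
- If $E_+>0$, then $T(k)\ge k-E_-$ for all $k>k^*$. To see this, let $z\downarrow E_-$.

The *early group* consists of the labels $k\in(A,x_-+E_-/q)$. The *late group* consists of the labels $k=s+E$ with $s\in(x_+-E_+/q,B)$. By (5), $x_++E-E_+/q\ge k^*$, so the two groups are disjoint.

If $E_+>0$, driver $s$ of the late group has mass $B-s$ behind her and crosses no earlier than $s+E_+$. If $E_->0$, driver $k$ of the early group has mass $k-A$ ahead of her and crosses no later than $k-E_-$. These descriptions are mirror images, and our hypotheses are invariant under time reversal.

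It is therefore enough to assume $\varepsilon:=E_+>0$ and to prove two claims.

- **(i′)** The late group contributes at least $2h\varepsilon/q$ to $\int(\Delta-P)\,d\pi'$, provided $\pi'$ is $P$-stable.
- **(ii′)** The schedule delay cost of the late group, plus the surplus of the static drivers crossing in $(x_+,B)$, is at least $(1+1/\sqrt q)h\varepsilon$.

**Step 3: A reference delay profile.** Let $s_0=x_+-\varepsilon/q$ and $I=(s_0,B)$. From now on, index $X$ and $T$ by $s\in I$, so that $T(s)\ge s+\varepsilon$.

For $s>x_+$, let $y(s)$ be the desired time of the static driver who crosses at $s$. By Step 1, $y(s)\ge x_+$. For $s\le x_+$, set $y(s)=x_+-\rho(x_+-s)$. Put $d(s)=s-y(s)$, so that $d(s)=q(s-x_+)$ for $s\le x_+$. Writing $c'_\pm$ for the one-sided derivatives of $c$, we claim that
$$d(s')-d(s)\le q(s'-s)\quad\text{for all }s<s'\text{ in }I,\tag{6}$$
$$T(s)-X(s)\ \ge\ s+\varepsilon-X(s)\ \ge\ d(s)+\varepsilon\quad\text{a.e. on }I,\tag{7}$$
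$$-w'(s)\le c'_+(d(s))\quad\text{a.e. on }(x_+,B).\tag{8}$$

For (6), first let $x_+<s<s'$. A mass $s'-s$ of static drivers has desired times in $[y(s),y(s')]$, so (1) gives $y(s')-y(s)\ge\rho(s'-s)$. This inequality extends to all of $I$, because $y\ge x_+$ on $(x_+,B)$ and $y$ has slope $\rho$ up to $y(x_+)=x_+$.

For (7), we first show that $\nu((y(s),B))\le B-s$. If $s>x_+$, all users with desired times in $(y(s),B)$ drive in the static equilibrium, and they cross after $s$. If $s\le x_+$, combine (4) with $\nu((y(s),x_+])\le x_+-s$. The latter follows from (1) when $\rho>0$, and the interval is empty when $\rho=0$.

Now let $s$ be a continuity point of $X$. If $X(s)>y(s)$, then more than $B-s$ of the $\pi'$-drivers would have desired times in $(y(s),B)$, which is impossible. Hence $X\le y$ almost everywhere, and (7) follows.

For (8), almost every $s\in(x_+,B)$ minimizes $t\mapsto w(t)+c(t-y(s))$. The right derivative of this function at $s$ is therefore non-negative.

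**Step 4: Decomposing the lateness cost.** Let $\kappa$ be the measure supported on $[0,\infty)$ with $\kappa([0,z])=c'_+(z)$ for $z\ge0$. We read $[0,z]$ as empty when $z<0$. By convexity, for all real $z<z'$,
$$c'_+(z)\le\kappa([0,z]),\qquad c'_-(z')-c'_+(z)\ge\kappa((z,z')),\qquad c(z_+)=\int(z-a)_+\,\kappa(da).\tag{9}$$
By (8), (9) and $w(B)=0$,
$$w(s)\le\int_s^B\kappa([0,d(r)])\,dr\qquad\text{for }s\in[x_+,B).\tag{10}$$
Since $w(x_+)=h$, there is a point $s_1\in[x_+,B)$ at which this integral equals $h$. For $a\ge0$, define the disjoint sets
$$\mathcal A_a=\{s\in(s_1,B):d(s)\ge a\},\qquad\mathcal B_a=\{s\in I:a-\varepsilon<d(s)<a\},$$
and let $\alpha_a=|\mathcal A_a|$. Then
$$\int\alpha_a\,\kappa(da)=h,\qquad h-w(s)\ge\int|\mathcal A_a\cap(-\infty,s)|\,\kappa(da)\quad\text{for }s\in[x_+,B).\tag{11}$$
The equality follows from Fubini's theorem. The inequality follows from $w\le h$ when $s\le s_1$, and from (10) when $s>s_1$.

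Suppose $\alpha_a>0$, and let $\sigma=\inf\{s\in I:d(s)\ge a\}$. Since $d<0$ before $x_+$, we have $\sigma\ge x_+$. By (6) and the definition of $\sigma$,
$$a-qr\le d(\sigma-r)<a\qquad\text{for }0<r<\varepsilon/q.\tag{12}$$
In particular, $|\mathcal B_a|\ge\varepsilon/q$ whenever $\alpha_a>0$.

**Step 5: Proof of (i′).** Let $u=\Delta-V$, and define
$$\Phi(s)=u(X(s))+c(s+\varepsilon-X(s)).$$
We work on the full-measure subset of $I$ where stability holds. On this set,
$$u(X(s))=\Delta-P(T(s))-c(T(s)-X(s))\ge0,$$
and so $\Phi\ge0$.

Let $s<s'$. Driver $s'$ could cross at time $T(s)$. Therefore
$$\begin{aligned}u(X(s'))-u(X(s))&\ge c(T(s)-X(s))-c(T(s)-X(s'))\\&\ge c(s+\varepsilon-X(s))-c(s+\varepsilon-X(s')).\end{aligned}$$
The second inequality uses convexity, $X(s)\le X(s')$ and $T(s)\ge s+\varepsilon$. Rearranging gives
$$\Phi(s')-\Phi(s)\ge\int_s^{s'}c'_-(r+\varepsilon-X(s'))\,dr.$$

Sum this inequality over partitions of $[s,s']$ whose mesh tends to zero. At each continuity point $r$ of $X$, the argument of $c'_-$ tends to $r+\varepsilon-X(r)$ from below. The function $c'_-$ is left-continuous and locally bounded, so bounded convergence lets us replace $X(s')$ by $X(r)$ in the integrand. Now apply (7), use $\Phi\ge0$, and let the lower limit tend to $s_0$. We obtain
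$$\Phi(s)\ge\int_{s_0}^sc'_-(d(r)+\varepsilon)\,dr.$$

On $(s_0,x_+)$ we have $d<0<d+\varepsilon$, so the integrand equals $\kappa((d,d+\varepsilon))$. On $(x_+,B)$, (8) and (9) show that it is at least $-w'+\kappa((d,d+\varepsilon))$. For $s>x_+$, the term $-w'$ integrates to $h-w(s)$. By Fubini's theorem, the $\kappa$-terms integrate to $\int|\mathcal B_a\cap(-\infty,s)|\,\kappa(da)$. Put $\mathcal C_a=\mathcal A_a\cup\mathcal B_a$. Using (11), we get
$$\Phi(s)\ge\int|\mathcal C_a\cap(-\infty,s)|\,\kappa(da).$$

Each $\mathcal C_a$ is contained in $\{d+\varepsilon>0\}$. On that set, (7) and the monotonicity of $c$ on $[0,\infty)$ give $\Delta-P(T(s))\ge\Phi(s)$. Elsewhere, $\Delta-P(T(s))\ge0$. Every bounded measurable set $\mathcal C$ satisfies $\int_{\mathcal C}|\mathcal C\cap(-\infty,s)|\,ds=|\mathcal C|^2/2$. Hence
$$\int_I\big(\Delta-P(T(s))\big)\,ds\ \ge\ \int\frac{(\alpha_a+|\mathcal B_a|)^2}{2}\,\kappa(da)\ \ge\ \int2\alpha_a|\mathcal B_a|\,\kappa(da)\ \ge\ \frac{2h\varepsilon}{q},$$
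where the last step uses (11) and (12). This proves (i′).

**Step 6: Proof of (ii′).** By (7), driver $s$ of the late group has schedule delay cost at least $c((d(s)+\varepsilon)_+)$. The static driver who crosses at $s\in(x_+,B)$ has surplus $h-w(s)-c(d(s))\ge0$. Discard this surplus wherever $d<0$. The quantity in (ii′) is then at least
$$\int_{\{s\in(x_+,B):\,d(s)\ge0\}}(h-w)\,ds+\int_I\big[c((d+\varepsilon)_+)-c(d_+)\big]\,ds.$$
By (11), the first term is at least $\int\frac12\alpha_a^2\,\kappa(da)$. By (9), the second term equals
$$\iint_{s\in I}\big[(d+\varepsilon-a)_+-(d-a)_+\big]\,ds\,\kappa(da).$$
The bracket is non-negative and equals $\varepsilon$ on $\mathcal A_a$. If $\alpha_a>0$, then by (12) it is at least $\varepsilon-qr$ at the point $\sigma-r\in\mathcal B_a$, for $0<r<\varepsilon/q$. So each $a$ with $\alpha_a>0$ contributes, over both terms, at least
$$\frac{\alpha_a^2}2+\varepsilon\alpha_a+\frac{\varepsilon^2}{2q}\ \ge\ \Big(1+\frac1{\sqrt q}\Big)\varepsilon\alpha_a .$$
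Integrating against $\kappa$ and using (11) proves (ii′). ∎

### A.4 Proof of Proposition 2

The stated factor is at least $2$, so JDE's Theorem 3 covers the case $\Delta\le T_C$. Let $v=\Delta/T_C\ge1$ and $a=(\Delta-\tau_s^*)/T_C$. JDE (Proposition 2 and Appendices C.2–C.3) show that
$$a=\min\Big\{1,\ \tfrac12\big(v-\tfrac\rho q\big)_+\Big\},\qquad SC^*=z_C\Lambda+\tfrac q2\Lambda T_C,\qquad SC(\tau_s^*)=z_C\Lambda+C\Lambda T_C,$$
where
$$C=qv(1-a)+\rho a(1-a)+\tfrac{1+q}2a^2.$$
If $a<1$, then $qv\le\rho+2qa$. If $a=1$, the first term of $C$ vanishes. In both cases,
$$C\le\rho+2qa-\frac{1+q}2a^2\le\frac{1+q^2}{1+q}.$$
Dividing by $q/2$ and using $z_C\ge0$ gives the bound.

Both inequalities are equalities at $a=\frac{2q}{1+q}$, that is, at $v=\frac\rho q+\frac{4q}{1+q}$. This value of $v$ is at least $1$: its first term is at least $1$ when $q\le\frac12$, and its second term is at least $1$ when $q\ge\frac13$. ∎

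### A.5 Proof of Theorem 3

**The guarantee.** Let $h=\Delta/2$. The existence proof and the construction of $\bar w$ in Appendix A.1 apply with $c_x(t)$ in place of $c(t-x)$. The resulting waiting time is a supremum of continuous functions. We may therefore assume that $Q=\{w>0\}$ is open and that $w\le h$. Since each $c_x$ has a zero, $U\le h$.

Fix a dynamic equilibrium $(\pi',w')$ under a toll $\tau'(\cdot)$. Let $P=\tau'+w'$ and $V(x)=\inf_t\{P(t)+c_x(t)\}$. Call a type $x$ *ordinary* if $U(x)>0$ and $V(x)\le h+U(x)$. Define three non-negative functions:
$$f(t)=(h+w(t))\,\mathbf 1\{t\in Q,\ P(t)\le h+w(t)\},$$
$$g(t)=h\sum_{J\not\ni t}\Big(1-\frac{\operatorname{dist}(t,J)}{|J|}\Big)_+,\qquad\beta(x)=\begin{cases}h-U(x)&\text{if }x\text{ is ordinary},\\ \Delta\,\mathbf 1\{U(x)<h\}&\text{otherwise.}\end{cases}$$
The sum runs over the components $J$ of $Q$, so $\int g=h|Q|$.

*Every static driver $(x,t)$ satisfies $f(t)+\beta(x)\le\Delta$.* This is clear if $f(t)=0$. Otherwise $U(x)\ge w(t)>0$, and $V(x)\le P(t)+c_x(t)\le h+U(x)$. So $x$ is ordinary, and $f(t)+\beta(x)=2h+w(t)-U(x)\le\Delta$.

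*Every dynamic driver $(x,t)$ satisfies $P(t)\le f(t)+g(t)+\beta(x)$.* Such a driver has $P(t)+c_x(t)=V(x)\le\Delta$. If $x$ is not ordinary, then either $U(x)=0$ or $h+U(x)<V(x)\le2h$. In both cases $\beta(x)=\Delta\ge P(t)$.

If $x$ is ordinary, then
$$P(t)\le h+U(x)-c_x(t)\le h+w(t).$$
For $t\in Q$, this gives $P(t)\le f(t)$. For $t\notin Q$, let $t_0$ be a zero of $c_x$. Since $w(t_0)\ge U(x)>0$, the point $t_0$ lies in a component $J$. At the endpoint of $J$ between $t_0$ and $t$ we have $w=0$, and hence $c_x\ge U(x)$. With $r=\operatorname{dist}(t,J)$, convexity gives $c_x(t)\ge U(x)(1+r/|J|)$. Therefore
$$P(t)\le h-U(x)+U(x)\Big(1-\frac r{|J|}\Big)\le\beta(x)+g(t).$$

The function $f$ vanishes outside $Q$, and the static flow on $Q$ is $\mu$. The function $\beta$ vanishes unless $U<h$, and all such users drive in the static equilibrium. Dynamic revenue is thus at most
$$\int P\,d\pi'\le\mu\!\int\! f+\mu\!\int\! g+\int\!\beta\,d\nu=\int(f+\beta)\,d\pi+h\mu|Q|\le\tfrac32\Delta D .$$
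The static revenue is $\Delta D/2$, which proves the guarantee.

**The negative results.** Normalize $\mu=\Delta=1$. Fix $b\in(0,1)$ and a large constant $K$. Take three types, each of mass $2$, with costs
$$c_1(t)=\max\{t,-Kt\},\qquad c_2(t)=c_1(b-t),\qquad c_3(t)=K\operatorname{dist}(t,[0,b]).$$
Their minimum $m(t)$ vanishes on $[0,b]$. At distance $r>0$ from this interval, it equals $\min\{Kr,b+r\}$.

Under the toll $(1-m)_+$ with no queue, no crossing is cheaper than transit for any type. Assigning each time with $m(t)<1$ to a type that attains the minimum gives an equilibrium. Hence
$$R_d^*\ge\int(1-m)_+\,dt\ge b+(1-b)^2 .$$
Under the static toll $1-h$, drivers cross only where $m\le h$. This set has length $b+2\max\{h/K,h-b\}$, so revenue is at most
$$(1-h)\max\{b,2h-b\}+2/K .$$

Given $h\in(0,1)$, take $b=h$ and let $K\to\infty$. The limiting revenue ratio is at most
$$\frac{h(1-h)}{1-h(1-h)}\le\frac13 .$$
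For $h=0$, the ratio tends to zero as $b\to0$ and $K\to\infty$. Tolls equal to $0$ or above $1$ earn nothing. So no toll that depends only on $\Delta$ guarantees more than one-third.

Finally, take $b=1/3$. Every static toll earns at most $25/72+2/K$, while $R_d^*\ge7/9$. Thus $R_s^*/R_d^*\le25/56+O(1/K)$, which is below $0.45$ for large $K$. ∎
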